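\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the convergence of entropic interpolations to the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clerc, Conforti and Gentil proved that an entropic interpolation approaches the heat flow as its time horizon $T$ grows. The rate is exponential under $CD(\rho,\infty)$ with $\rho>0$, and is $\sqrt{\log T/T}$ under $CD(0,n)$. We give a short proof of both results, with smaller constants. After conditioning on the starting point, they follow from the logarithmic Sobolev, Talagrand and Li--Yau inequalities for the heat kernel. Neither the Wasserstein distance nor the entropic cost is differentiated. Combined with Gaussian bounds, the argument also removes the logarithm from the $CD(0,n)$ rate.
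\end{abstract}

\section{Introduction}

The problem posed by Schr\"odinger in \cite{Sch31} concerns many independent diffusing particles, seen with distribution $\mu$ at time $0$ and $\nu$ at time $T$. Their most probable intermediate distributions form the entropic interpolation $(\mu_t^T)_{t\in[0,T]}$. A remote observation should have little effect on the present, so $\mu_t^T$ should approach the heat flow $P_t^*\mu$ as $T\to\infty$. The main result of Clerc, Conforti and Gentil \cite[Theorems 4.2 and 4.7]{CCG23} quantifies this. Let $\mathcal C_T$ be the entropic cost, let $\F$ be the entropy, and put $K_T=\mathcal C_T(\mu,\nu)+2\F(\nu)-2\F(\mu)$. Their result is that, for $0<t<T$,
\begin{align}
W_2(\mu_t^T,P_t^*\mu)&\le te^{-\rho T}\sqrt{\frac{2\rho K_T}{e^{-2\rho t}-e^{-2\rho T}}}
&&\text{under } CD(\rho,\infty),\ \rho>0,\label{A}\\
W_2(\mu_t^T,P_t^*\mu)&\le 2\sqrt{K_1+2n\log T}\,\big(\sqrt T-\sqrt{T-t}\big)
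&&\text{under } CD(0,n),\ T>1.\label{B}
\end{align}

Their proof, the only one we know, uses differential calculus on the Wasserstein space. A Newton equation for $\mu_t^T$ controls the failure of this curve to be a gradient flow. The distance $W_2^2(\mu_t^T,P_t^*\mu)$ is differentiated in $t$ by means of optimal maps, and the derivative is estimated by displacement convexity \cite[Theorems 23.9 and 23.14]{Vil09}. For \eqref{B}, the cost is then bounded through a conserved energy and the theorem of \cite{CT21} on the derivative of $T\mapsto\mathcal C_T$.

We replace these steps by inequalities at fixed times. The contributions of this note are as follows.

\begin{itemize}
\item Theorem~\ref{thm:main} is a single estimate, valid under $CD(\rho,\infty)$ for every $\rho\in\R$:
\[
W_2^2(\mu_t^T,P_t^*\mu)\le\frac{2\sinh^2(\rho t)}{\rho\,(e^{2\rho T}-1)}\,K_T ,
\]
where the coefficient is $t^2/T$ if $\rho=0$. The idea is to condition on the starting point. The heat flow then becomes a heat kernel measure, which satisfies Talagrand's inequality. What remains is to compare two relative entropies, and this takes one line.

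\item Theorems~\ref{thm:rho} and~\ref{thm:n} deduce \eqref{A} and \eqref{B}. The bound $\mathcal C_T\le\mathcal C_1+2n\log T$ is read directly from the kernel inequality $p_T\ge T^{-n/2}p_1$.

\item Theorem~\ref{thm:nolog} improves the $CD(0,n)$ rate to $T^{-1/2}$. In \cite[Remark 4.8]{CCG23} this rate is indicated only when the invariant measure is finite. We do not address the rate $T^{-1}$ conjectured there.
\end{itemize}

The entropy comparison is not new. It is a pointwise form of the convexity estimate of Conforti \cite{Con19}. An integrated version was used in \cite{BCGL20} to compare mean field bridges on $\R^d$ with the unconditioned dynamics. The note \cite{CCG20} shows that such estimates are equivalent to the local logarithmic Sobolev inequalities. It also contains identity \eqref{K} and the interpolations issued from a point that we use below. Related gradient bounds are proved in \cite{CCGT23}, and a path space approximation for large $T$ is obtained by spectral methods in \cite{Mul26}. What we add is the passage to $W_2$ through the heat kernel measures, together with the direct treatment of the cost.

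\paragraph{Organization} Section~\ref{sec:setting} fixes the notation and states the classical results needed for \eqref{A} and \eqref{B}. Section~\ref{sec:point} treats a single starting point. Section~\ref{sec:general} averages over that point and draws the consequences under each curvature condition. Sections~\ref{sec:turnpike} and~\ref{sec:refined} are complements and play no part in the main proof.

\section{Setting}\label{sec:setting}

\subsubsection*{The semigroup and the curvature-dimension condition}

Let $N$ be a smooth, complete, connected Riemannian manifold with distance $d$. Let $L=\Delta-\nabla W\cdot\nabla$ with $W$ smooth, and let $m=e^{-W}\mathrm{Vol}$, normalized to be a probability measure if its mass is finite. Write $\Gamma(u,v)=\nabla u\cdot\nabla v$ and $\Gamma(u)=|\nabla u|^2$. The condition $CD(\rho,n)$ means that for all smooth $u$,
\[
\tfrac12L\Gamma(u)-\Gamma(u,Lu)\ge\rho\,\Gamma(u)+\tfrac1n(Lu)^2 .
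\]
We always assume $CD(\rho,\infty)$ for some $\rho\in\R$. Then $P_t=e^{tL}$ is a Markov semigroup with a smooth, positive, symmetric kernel $p_t(x,y)$ with respect to $m$. We set $p_t^x=p_t(x,\cdot)\,m$ and $P_t^*\mu=\int p_t^x\,d\mu(x)$. If $\rho>0$, then $m$ is a probability measure.

We write $H(\zeta|\eta)=\int\log\frac{d\zeta}{d\eta}\,d\zeta$ for the relative entropy, $\F=H(\cdot|m)$, and $W_2$ for the quadratic Wasserstein distance. Since a mixture of couplings is a coupling of the mixtures, measurable families of probability measures satisfy \cite[Theorem 4.8]{Vil09}
\begin{equation}\label{mix}
W_2^2\Big(\int\zeta^x\,d\mu(x),\int\eta^x\,d\mu(x)\Big)\le\int W_2^2(\zeta^x,\eta^x)\,d\mu(x).
\end{equation}

\subsubsection*{Three classical inequalities for the heat kernel}

Call a function \emph{admissible} if it is measurable, bounded, nonnegative and not almost everywhere zero. For admissible $u$ put
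\[
\Ent_t(u)=P_t(u\log u)-P_tu\,\log P_tu\ \ge0,
\]
and let
\[
\alpha_t=\int_0^te^{-2\rho s}ds,\qquad\beta_t=\int_0^te^{2\rho s}ds.
\]

\begin{enumerate}
\item \emph{The local logarithmic Sobolev inequalities} \cite[Theorem 5.5.2]{BGL14}. For $t>0$ and admissible $u$,
\begin{equation}\label{LS}
\beta_t\,\frac{\Gamma(P_tu)}{P_tu}\le\Ent_t(u)\le\alpha_t\,P_t\Big(\frac{\Gamma(u)}u\Big),
\end{equation}
where $u$ is taken smooth and positive in the upper bound. Both bounds come from the formula $\Ent_t(u)=\int_0^tP_s\big(\Gamma(P_{t-s}u)/P_{t-s}u\big)ds$. Indeed, the Bakry--\'Emery commutation $\Gamma(P_rw)/P_rw\le e^{-2\rho r}P_r(\Gamma(w)/w)$ places the integrand between $e^{2\rho s}\Gamma(P_tu)/P_tu$ and $e^{-2\rho(t-s)}P_t(\Gamma(u)/u)$.

\item \emph{Talagrand's inequality.} Let $\eta$ be a probability measure on $N$ with a smooth positive density. Suppose that $H(u\eta|\eta)\le c\int\Gamma(u)/u\,d\eta$ for all smooth, positive, bounded $u$ with $\int u\,d\eta=1$. The Otto--Villani theorem states that $W_2^2(\cdot,\eta)\le4c\,H(\cdot|\eta)$; see \cite{OV00}, and \cite[Theorem 22.17]{Vil09} or \cite{GL13} for this generality. By \eqref{LS} it applies to $p_t^x$. Thus, for every probability measure $\zeta$,
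\begin{equation}\label{T}
W_2^2(\zeta,p_t^x)\le4\alpha_t\,H(\zeta|p_t^x).
\end{equation}

\item \emph{The Li--Yau inequality} \cite{LY86,BL06}. Under $CD(0,n)$, for $t>0$ and admissible $u$,
\begin{equation}\label{LY}
\Gamma(\log P_tu)-\frac{LP_tu}{P_tu}\le\frac n{2t}.
\end{equation}
\end{enumerate}

\subsubsection*{The Schr\"odinger problem and the entropic cost}

Throughout, $\mu$ and $\nu$ are compactly supported probability measures with bounded densities with respect to $m$. This includes the smooth marginals of \cite{CCG23}. The Schr\"odinger problem is
\[
\Sch_T=\inf\big\{H(\pi\,|\,p_T\,m\otimes m):\ \pi\text{ is a coupling of $\mu$ and $\nu$}\big\}.
\]
Its value is finite, and its unique minimizer has the form $\pi=f(x)g(y)p_T(x,y)\,m\otimes m$ with $f,g\ge0$ \cite[Theorem 2.12]{Leo14}. The entropic interpolation is
\[
\mu_t^T=P_tf\,P_{T-t}g\;m,\qquad\text{and in particular}\qquad\mu=fP_Tg\;m,\quad\nu=gP_Tf\;m.
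\]
Since $P_Tg\ge P_T(\min(g,1))$ is bounded away from zero on $\supp\mu$, the function $f$ is admissible and vanishes outside $\supp\mu$, up to a null set. The same holds for $g$ and $\supp\nu$. Integrating $\log\big(f(x)g(y)\big)-\log\big(f(x)P_Tg(x)\big)$ against $\pi$ gives
\begin{equation}\label{K}
K_T:=4\big(\Sch_T-\F(\mu)\big)=4\int\Ent_T(g)\,f\,dm\ \ge0 .
\end{equation}

Let $\mathcal I_W(\eta)=\int\Gamma(\log\frac{d\eta}{dm})\,d\eta$ be the Fisher information. The cost $\mathcal C_T(\mu,\nu)$ is the infimum of $\int_0^T\big(|\dot\mu_s|_{\mu_s}^2+\mathcal I_W(\mu_s)\big)ds$ over $W_2$-absolutely continuous curves from $\mu$ to $\nu$. Here $\dot\mu_s$ is the velocity field and $|\cdot|_{\mu_s}$ is the $L^2(\mu_s)$ norm. The Benamou--Brenier formula for this problem \cite{CGP16,GLR17,GT20} reads
\[
\mathcal C_T(\mu,\nu)=4\,\Sch_T-2\F(\mu)-2\F(\nu).
\]
This formula is also part of the background of \cite[Section 2]{CCG23}. We use it only to identify \eqref{K} with the $K_T$ of the introduction.

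\section{The case of a single starting point}\label{sec:point}

Fix $x\in N$ and an admissible function $g$. For $0<t\le T$, consider the probability measure
\[
\eta_t^x=\frac{P_{T-t}g}{P_Tg(x)}\;p_t^x .
\]
It is the law at time $t$ of the diffusion started at $x$ and reweighted by $g$ at time $T$. By definition,
\begin{equation}\label{H}
H(\eta_t^x|p_t^x)=\frac{\Ent_t(P_{T-t}g)(x)}{P_Tg(x)} .
\end{equation}

\subsection{A Gaussian example}

Take $L=\Delta$ on $\R^n$, so that $\alpha_t=\beta_t=t$, and take $g(y)=e^{a\cdot y}$. This $g$ is unbounded, but everything is explicit: $\eta_t^x$ is the translate by $2ta$ of $p_t^x=\mathcal N(x,2t\,\mathrm{Id})$. Therefore
\[
H(\eta_t^x|p_t^x)=t|a|^2=\frac tT\,H(\eta_T^x|p_T^x),\qquad
W_2^2(\eta_t^x,p_t^x)=4t^2|a|^2=4t\,H(\eta_t^x|p_t^x).
\]
In general, both identities become inequalities.

\subsection{The estimate under $CD(\rho,\infty)$}

\begin{prop}\label{prop:point}
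For every admissible $g$, every $x\in N$ and $0<t\le T$,
\[
W_2^2(\eta_t^x,p_t^x)\le\frac{4\alpha_t^2}{\alpha_t+\beta_{T-t}}\;\frac{\Ent_T(g)(x)}{P_Tg(x)}.
\]
\end{prop}

\begin{proof}
Let $t<T$ and $u=P_{T-t}g$, which is smooth, positive and bounded. The semigroup property, followed by the lower and the upper bound in \eqref{LS}, gives
\begin{equation}\label{key}
\Ent_T(g)-\Ent_t(u)=P_t\big(\Ent_{T-t}(g)\big)\ge\beta_{T-t}\,P_t\Big(\frac{\Gamma(u)}u\Big)\ge\frac{\beta_{T-t}}{\alpha_t}\,\Ent_t(u).
\end{equation}
Hence $\Ent_t(u)\le\frac{\alpha_t}{\alpha_t+\beta_{T-t}}\Ent_T(g)$, and this is trivially true for $t=T$ as well. Now apply \eqref{T} to $\zeta=\eta_t^x$ and use \eqref{H}.
\end{proof}

\section{The general case}\label{sec:general}

From now on, $(f,g)$ is the pair associated with $\mu$, $\nu$ and $T$.

\subsection{Averaging over the starting point}

\begin{thm}[Distance to the heat flow]\label{thm:main}
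Under $CD(\rho,\infty)$ with $\rho\in\R$, for $0<t\le T$,
\[
W_2^2(\mu_t^T,P_t^*\mu)\le\frac{\alpha_t^2}{\alpha_t+\beta_{T-t}}\,K_T .
\]
\end{thm}

\begin{proof}
Since $\mu=fP_Tg\;m$ and $p_t$ is symmetric, $\int\eta_t^x\,d\mu(x)=P_{T-t}g\,P_tf\;m=\mu_t^T$. By \eqref{mix} and Proposition~\ref{prop:point},
\[
W_2^2(\mu_t^T,P_t^*\mu)\le\int W_2^2(\eta_t^x,p_t^x)\,d\mu(x)\le\frac{4\alpha_t^2}{\alpha_t+\beta_{T-t}}\int\Ent_T(g)\,f\,dm .
\]
By \eqref{K}, this is the claim.
\end{proof}

Because $\alpha_t+\beta_{T-t}=e^{-2\rho t}\beta_T$, the coefficient equals $\alpha_t\beta_t/\beta_T$. This is the expression displayed in the introduction.

\subsection{The $CD(\rho,\infty)$ case}

\begin{thm}[Convergence under positive curvature]\label{thm:rho}
Under $CD(\rho,\infty)$ with $\rho>0$, inequality \eqref{A} holds for $0<t<T$. Moreover, for each $T_0>0$ there is a constant $C$, independent of $t$ and $T$, such that for $T\ge T_0$ and $0\le t<T$,
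\[
W_2(\mu_t^T,P_t^*\mu)\le C\,\frac{te^{-\rho T}}{\sqrt{e^{-2\rho t}-e^{-2\rho T}}}.
\]
\end{thm}

\begin{proof}
As $0<\alpha_t\le t$, Theorem~\ref{thm:main} gives $W_2^2(\mu_t^T,P_t^*\mu)\le t^2K_T/\beta_{T-t}$, which is \eqref{A}.

It remains to bound $K_T$ for $T\ge T_0$. Let $S=\supp\mu\cup\supp\nu$ and $\varepsilon=\min_{S\times S}p_{T_0/2}>0$. Since $m$ is a probability measure, the semigroup property and Jensen's inequality give, for $x,y\in S$,
\[
p_T(x,y)\ge\varepsilon^2\int\mathbf 1_S\,P_{T-T_0}\mathbf 1_S\,dm=\varepsilon^2\int\big(P_{(T-T_0)/2}\mathbf 1_S\big)^2dm\ge\varepsilon^2m(S)^2 .
\]
Testing $\Sch_T$ with the coupling $\mu\otimes\nu$ yields $K_T\le4\F(\nu)-8\log\big(\varepsilon\,m(S)\big)$.
\end{proof}

\begin{rem}
The restriction $T\ge T_0$ is not written in \cite[Theorem 4.2]{CCG23}, but it is necessary. Suppose the last bound of the theorem held for all $T>0$. Apply it at $t=T/2$ to $(\mu,\nu)$ and to $(\nu,\mu)$, whose interpolations have the same midpoint. Letting $T\to0$ would give $\mu=\nu$.
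\end{rem}

\subsection{The $CD(0,n)$ case}

\subsubsection{The cost and the convergence of the interpolation}

\begin{thm}[Convergence under $CD(0,n)$]\label{thm:n}
Under $CD(0,n)$, for $T\ge1$ and $0\le t\le T$,
\[
\mathcal C_T(\mu,\nu)\le\mathcal C_1(\mu,\nu)+2n\log T,\qquad
W_2(\mu_t^T,P_t^*\mu)\le t\,\sqrt{\frac{K_1+2n\log T}T}.
\]
In particular \eqref{B} holds. Moreover, for each $a>1$ there is a constant $C$ such that $W_2(\mu_t^T,P_t^*\mu)\le C\sqrt{n\log T/T}$ whenever $0\le t\le a\le T$.
\end{thm}

\begin{proof}
By \eqref{LY}, $\partial_s\log P_su\ge-n/(2s)$ for every admissible $u$. So $s^{n/2}P_su$ is nondecreasing in $s$. As $u$ is arbitrary and the kernel is continuous,
\begin{equation}\label{mono}
p_s\le(T/s)^{n/2}\,p_T\qquad\text{for }0<s\le T.
\end{equation}
Taking $s=1$, every coupling $\pi$ of $\mu$ and $\nu$ satisfies
\[
H(\pi\,|\,p_T\,m\otimes m)\le H(\pi\,|\,p_1\,m\otimes m)+\tfrac n2\log T .
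\]
Minimizing over $\pi$ gives $K_T\le K_1+2n\log T$, which is the bound on the cost. Theorem~\ref{thm:main} with $\rho=0$ then gives the bound on $W_2$. Inequality \eqref{B} follows because
\[
\frac t{\sqrt T}\le\frac{2t}{\sqrt T+\sqrt{T-t}}=2\big(\sqrt T-\sqrt{T-t}\big).
\]
For the last assertion, take $C=a\sqrt{2+K_1/(n\log a)}$.
\end{proof}

This completes the proof of the main result of \cite{CCG23}.

\subsubsection{Energy and turnpike estimates}\label{sec:turnpike}

For completeness we recover the remaining estimates of \cite[Theorems 4.6 and 4.9]{CCG23}. The use of the Li--Yau inequality here is essentially the one made in that paper. Fix $0<t<T$ and let $u=P_{T-t}g$ and $v=P_tf$. The velocity of the interpolation is $\dot\mu_t^T=\nabla\log(u/v)$. Its deviation from the gradient flow equation and its energy are
\[
\varphi_t^T=\dot\mu_t^T+\nabla\log(uv)=2\nabla\log u,\qquad
\mathcal E_T=|\dot\mu_t^T|^2_{\mu_t^T}-\mathcal I_W(\mu_t^T).
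\]

\begin{prop}
Under $CD(0,n)$, for $0<t<T$,
\[
|\varphi_t^T|_{\mu_t^T}^2\le\frac{K_T}{T-t},\qquad-\mathcal E_T\le\frac{2n}T,\qquad\mathcal I_W(\mu_t^T)\le\frac n{2t}+\frac n{2(T-t)} .
\]
\end{prop}

\begin{proof}
Set $A=\int\Gamma(\log u)\,d\mu_t^T$ and $B=\int\Gamma(\log v)\,d\mu_t^T$. Integrating the first inequality of \eqref{key} against $f\,dm$ gives $(T-t)A\le K_T/4$, which is the first claim.

Since $f,g\in L^2(m)$, both $u$ and $v$ lie in the $L^2(m)$ domain of $L$. Hence
\[
\lambda:=-\int\Gamma(u,v)\,dm=\int vLu\,dm=\int uLv\,dm=\int fLP_Tg\,dm .
\]
Integrate \eqref{LY} for $P_Tg$ against $\mu$, and for $u$ and $v$ against $\mu_t^T$. This gives
\[
-\lambda\le\frac n{2T},\qquad A-\lambda\le\frac n{2(T-t)},\qquad B-\lambda\le\frac n{2t}.
\]
Expanding the squares shows that $\mathcal E_T=4\lambda$ and $\mathcal I_W(\mu_t^T)=A+B-2\lambda$. The other two claims follow.
\end{proof}

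\subsection{A refined rate under $CD(0,n)$}\label{sec:refined}

The logarithm disappears if Proposition~\ref{prop:point} is applied on $[0,T/2]$ only. We need one more classical fact, the Gaussian bounds of \cite{LY86}; see \cite[Theorem 1.1]{JLZ16} for a version covering weighted manifolds. Under $CD(0,n)$ there is $c\ge1$ such that for all $s>0$ and $x,y\in N$,
\begin{equation}\label{gauss}
\frac{e^{-d(x,y)^2/(3s)}}{c\;m(B(y,\sqrt s))}\le p_s(x,y)\le\frac c{m(B(y,\sqrt s))},
\end{equation}
where $B(y,r)$ is the ball of centre $y$ and radius $r$.

\begin{thm}[Convergence at rate $T^{-1/2}$]\label{thm:nolog}
Assume $CD(0,n)$. Let $M=2^{n/2}e\,c^2$, and let $D$ be the maximum of $d$ on $\supp\mu\times\supp\nu$. For $t>0$ and $T\ge\max(2t,D^2)$,
\[
W_2(\mu_t^T,P_t^*\mu)\le t\,\sqrt{\frac{8\log M}T}.
\]
\end{thm}

\begin{proof}
Fix $x\in\supp\mu$. For $y\in\supp\nu$ and $z\in N$, inequalities \eqref{gauss} and \eqref{mono} give
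\[
p_{T/2}(z,y)\le e\,c^2\,p_{T/2}(x,y)\le M\,p_T(x,y).
\]
Integrating against $g(y)\,dm(y)$ shows that $w=P_{T/2}g$ is everywhere at most $MP_Tg(x)=MP_{T/2}w(x)$. Consequently $\Ent_{T/2}(w)(x)\le P_{T/2}w(x)\log M$.

Replacing $(T,g)$ by $(T/2,w)$ does not change $\eta_t^x$. Proposition~\ref{prop:point} with $\rho=0$ therefore gives $W_2^2(\eta_t^x,p_t^x)\le8t^2(\log M)/T$. We conclude by averaging over $x$, as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
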